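\documentclass[aps,pra,onecolumn,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Optimal stabilization of localized structures by inhomogeneous injection in Kerr resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider localized structures in a Kerr resonator driven by a continuous wave with an added inhomogeneity of arbitrary shape. We determine, in the limit of large detuning $\theta$, how far the inhomogeneity can extend their stability region toward weak injection. Let $\sigma$ be the continuous-wave amplitude in units of its soliton threshold, and $\nu^2$ the energy of the inhomogeneity in units of the soliton energy. Optimized over all shapes, stable structures with $N$ peaks set in on the line $\sigma+\nu/\sqrt N=1$. This fixes the window in which a single peak can be stabilized while no shape supports a stationary multi-peak state. Below the line $N=1$ we prove that the field relaxes to the background, which also excludes breathing and chaotic states. This holds for all initial data if the injection is purely pulsed, and up to an explicit initial energy otherwise. In particular, the least pulse energy that can sustain anything but the background is $(4+o(1))\sqrt\theta$. Just above threshold and for $\sigma<1/3$, every surviving solution stays close to one soliton, and only nearly sech-shaped inhomogeneities admit survivors. The main tool is a sharp inequality for the cubic Schr\"odinger equation: at given mass, the soliton maximizes the long-time average of $\int|v|^q\,dx$ for $2<q\le8$.
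\end{abstract}
\maketitle

\section{Introduction}

Localized structures (LSs) are states in which a driven dissipative medium departs from a quiet background only in a small region. They occur in fluids, chemical reactions, vegetation and optics. In resonators filled with a Kerr medium they take the form of short circulating pulses, whose spectra are Kerr frequency combs \cite{Leo,Herr}. Their standard description is the Lugiato-Lefever equation (LLE) \cite{LL,Haelterman}; see \cite{Murdoch} for a recent review. Under continuous-wave (CW) injection and at large detuning $\theta$, an LS is close to a soliton of the nonlinear Schr\"odinger (NLS) equation. It exists once the injected amplitude exceeds $\sqrt{8\theta}/\pi$ to leading order \cite{KN,BZ,Bengel}.

Shaping the injection changes this picture. Pulses lower the required power \cite{Obrzud}, amplitude gradients trap LSs \cite{Hendry}, and phase modulation can favor one LS over several \cite{Cole}. Tabbert et al.\ \cite{Tabbert} added a small Gaussian to the CW injection and followed stationary states by numerical continuation. They found that the stability region of a single LS extends to weaker injection, and that a window opens in which no multi-peak state competes with it. Analytical estimates of the threshold and the efficiency under shaped injection have been obtained by inserting a soliton ansatz into the power balance \cite{Cardoso} or into a Lagrangian \cite{Li}. The strongest rigorous result we know of is due to Bengel and de Rijk \cite{BdR}. For general periodic injection near the NLS limit, and under nondegeneracy conditions, they construct single- and multi-peak states and decide their stability.

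These results concern particular branches of solutions. They do not say how much an inhomogeneity can achieve at best, because they do not exclude other states, possibly breathing or chaotic, at weaker injection. General theory provides a global attractor \cite{Ghidaglia,GM}, but does not identify it in this range.

In this work we find the optimal version of both effects reported in \cite{Tabbert}, the widening and the single-peak window, for large detuning. The optimum is taken over all square-integrable inhomogeneities, real or complex, of a given energy. The form of the threshold can be guessed from the soliton power balance of \cite{KN,Cardoso} and the Cauchy-Schwarz inequality. Our main contribution is to prove, without any ansatz, that other states cannot do better, and to describe what survives just above threshold.

We begin in Sec.~\ref{sec:threshold} with the time-dependent problem and prove decay below threshold and single-soliton selection above it. Section~\ref{sec:peaks} treats stationary states with any number of peaks and shows that the bounds are attained by stable LSs. In Sec.~\ref{sec:mass} we prove the NLS inequality on which Sec.~\ref{sec:threshold} rests. Finally, Sec.~\ref{sec:param} assembles the results in the original parameters.

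\section{The Model}

We study the dimensionless focusing LLE on the line,
\begin{equation}
\partial_tE=E_i+G(\xi)+\left[-(1+i\theta)+i|E|^2+i\partial_\xi^2\right]E .
\label{LLE}
\end{equation}
Here $E$ is the intracavity field, $t$ the slow time, $\xi$ the fast time or transverse coordinate, and $\theta>0$ the detuning. The CW injection is $E_i\ge0$. The inhomogeneity $G\in L^2(\mathbb R;\mathbb C)$ is arbitrary, whereas Ref.~\cite{Tabbert} uses $G=A\exp(-\xi^2/B)$. We measure the two parts of the injection by
\begin{equation}
\sigma=\frac{\pi E_i}{\sqrt{8\theta}},\qquad \nu^2=\frac1{4\sqrt\theta}\int|G|^2\,d\xi .
\label{param}
\end{equation}
Throughout, $\sigma\le1$ and $\nu$ is bounded by a fixed number. Constants may depend on this bound, but never on the shape of $G$.

Put $\eps=1/\theta$, $x=\sqrt\theta\,\xi$, $\tau=\theta t$, $E=\sqrt\theta\,u$, $E_i=\sqrt\theta f_0$ and $G(\xi)=\sqrt\theta\,g(x)$. Then
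\begin{equation}
u_\tau=i\left(u_{xx}-u+|u|^2u\right)+\eps(f-u),\qquad f=f_0+g,
\label{scaled}
\end{equation}
with $f_0=\sqrt8\,\sigma/\pi$ and $\|g\|=2\nu$. Norms refer to the variable $x$, $\|\cdot\|$ is the $L^2$ norm, and $\langle a,b\rangle=\operatorname{Re}\int\bar ab\,dx$. We keep both times, and a dot means $d/dt$.

For $\eps=0$, Eq.~\eqref{scaled} is the NLS equation
\begin{equation}
v_\tau=i\left(v_{xx}-v+|v|^2v\right).
\label{NLS}
\end{equation}
Its nonzero stationary solutions in $H^1$ form the family $\Gamma=\{e^{i\phi}Q(x-x_0)\}$, where $Q=\sqrt2\sech x$. We will use
\begin{equation}
\int Q^2=4,\quad \int Q^3=\pi\sqrt2,\quad \int Q^4=\frac{16}3,\quad \int Q^6=\frac{128}{15},\quad \int Q^8=\frac{512}{35},
\label{ints}
\end{equation}
so that $f_0\int Q^3=4\sigma$. For $w\in H^1$ let
\[
M=\|w\|^2,\qquad K=\|w_x\|^2,\qquad P=\int|w|^4,\qquad S=K+M-\tfrac12P .
\]
The mass $M$ is the optical energy. Both $M$ and $S$ are conserved by Eq.~\eqref{NLS}, and $S(Q)=8/3$. The sharp Gagliardo-Nirenberg inequality \cite{Nagy} reads $P\le K^{1/2}M^{3/2}/\sqrt3$ and implies
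\begin{equation}
S\ge M-M^3/48 .
\label{GN}
\end{equation}
Moreover, every sequence with $M\to4$ and $S\to8/3$ approaches $\Gamma$ in $H^1$ \cite{CL}.

For small $\eps$, Eq.~\eqref{scaled} has a weak stationary background $u_b=\eps b$. Indeed,
\[
b=(1-\partial_x^2)^{-1}\left(-if+i\eps b+\eps^2|b|^2b\right)
\]
is solved by contraction in the algebra $\mathbb C\oplus H^2$, and in that space
\begin{equation}
ib=f_0+g_1+O(\eps),\qquad g_1=(1-\partial_x^2)^{-1}g .
\label{bg}
\end{equation}
At infinity $u_b$ tends to the lower homogeneous state $u_\infty=-i\eps f_0+O(\eps^2)$.

We write $u=u_b+w$ with $w\in H^1$. With $X=\operatorname{Re}(\bar u_bw)$, the equation for $w$ is
\begin{equation}
w_\tau=-\tfrac i2\nabla\mathcal S(w)-\eps w,\qquad
\mathcal S=S-\int\left(2X|w|^2+2X^2+|u_b|^2|w|^2\right).
\label{weq}
\end{equation}
It is locally well posed in $H^1$, and solutions continue as long as this norm stays bounded \cite{Cazenave}. Pairing Eq.~\eqref{weq} with $w$ and with $\nabla\mathcal S$ gives the balance laws
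\begin{align}
\dot M&=-2M+2\langle ib,|w|^2w\rangle+2\eps\langle ib^2,w^2\rangle,\label{Mlaw}\\
\dot{\mathcal S}&=-2\mathcal S+P+2\int X|w|^2 .\label{Slaw}
\end{align}
We use soliton units $n=M/4$ and $s=3\mathcal S/8$. Three consequences hold for small $\eps$.

(i) While $M\le M_*$, the Gagliardo-Nirenberg inequality gives $\mathcal S\ge K/2-C$ and $\dot{\mathcal S}\le-\mathcal S+C$, with $C=C(M_*)$. Hence $\|w\|_{H^1}$ is bounded in terms of $M_*$ and its initial value, and the influence of the initial value decays exponentially.

(ii) There is $c_0>0$ such that $\frac12\|w\|_{H^1}^2\le\mathcal S\le2\|w\|_{H^1}^2$ and $\dot{\mathcal S}\le-\mathcal S$ whenever $\|w\|_{H^1}\le c_0$. A solution that enters the ball $\|w\|_{H^1}<c_0/2$ therefore decays like $e^{-t/2}$.

(iii) If $E_i=0$, then $\frac d{dt}\|u\|^2=2\langle g,u\rangle-2\|u\|^2$. By (i) all solutions are global, and $\limsup\|u\|\le2\nu$. For $\nu\le5/4$ every solution thus eventually satisfies $n\le2$ and $\|w\|_{H^1}\le R_*$, with an absolute constant $R_*$.

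\section{The Threshold in the Presence of Arbitrary Inhomogeneities}\label{sec:threshold}

In this section we make no assumption on the time dependence of the field. The first result excludes persistent states below the line $\sigma+\nu=1$.

\begin{theorem}\label{th:decay}
Fix $\sigma,\nu\ge0$, $n_0\ge1$ and $R>0$ with
\begin{equation}
\sigma+\nu<1,\qquad \sigma n_0+\nu/\sqrt{n_0}<1 .
\label{cond}
\end{equation}
There is $\theta_0$ such that the following holds for $\theta\ge\theta_0$ and every injection whose parameters \eqref{param} are at most $\sigma$ and $\nu$. Each solution with $n(0)\le n_0$ and $\|w(0)\|_{H^1}\le R$ exists for all $t\ge0$ and satisfies $\|w(t)\|_{H^1}=O(e^{-t/2})$. If $E_i=0$, this holds for all initial data in $H^1$, with $\theta_0$ depending only on $\nu$.
\end{theorem}

The first condition in \eqref{cond} always leaves room for some $n_0>1$, and the admissible $n_0$ grows without bound as $\sigma\to0$. The second result describes what survives slightly above the line.

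\begin{theorem}\label{th:single}
Fix $0\le\sigma<1/3$, $R>0$, $r>0$, and $n_0>1$ with $\sigma n_0+(1-\sigma)/\sqrt{n_0}<1$. There are $\eta>0$ and $\theta_0$ such that the following holds for $\theta\ge\theta_0$ and every $G$ with $\nu\le1-\sigma+\eta$. Each solution with $n(0)\le n_0$ and $\|w(0)\|_{H^1}\le R$ is global, and either it converges to the background or
\[
\dist_{H^1}(w(t),\Gamma)<r\quad\text{for all large }t .
\]
If some such solution does not converge to the background, then $\dist_{L^2}(g,(1-\sigma)\Gamma)<r$. If $E_i=0$, no condition on the initial data is needed.
\end{theorem}

The restriction $\sigma<1/3$ is exactly what allows such an $n_0$ to exist.

Both theorems follow from closed inequalities for moving averages. For a quantity $a(\tau)$ let $[a](\tau)=T^{-1}\int_\tau^{\tau+T}a$, and abbreviate $\hat n=[n]$, $\hat s=[s]$. Put
\[
h(n)=n-\sigma n^2-\nu\sqrt n .
\]

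\begin{lemma}\label{lem}
Given $R_1,\delta>0$, there are $T$ and $\eps_0$ with the following property for $\eps\le\eps_0$. At any time at which $\|w\|_{H^1}\le R_1$, the solution continues for a further $\tau$-interval of length $T$, and $|\hat n-n|+|\hat s-s|\le\delta$. Furthermore,
\begin{align}
\frac{d\hat n}{dt}&\le-2(\hat n-\sigma\hat n^2)+\tfrac12[\langle g,w\rangle]+\delta\le-2h(\hat n)+\delta,\label{In}\\
\frac{d\hat s}{dt}&\le-2(\hat s-\hat n^3)+\delta,\label{Is}\\
\hat s&\ge\tfrac12(3\hat n-\hat n^3)-\delta .\label{Ic}
\end{align}
Also $|d\hat n/dt|\le\Lambda$, where $\Lambda$ depends on $R_1$ but not on $\delta$.
\end{lemma}

The lemma is proved in Sec.~\ref{sec:mass}. The averaging is essential. Even for $E_i=0$, applying the Gagliardo-Nirenberg inequality to Eq.~\eqref{Slaw} at each instant would give decay only for $n<\sqrt3/2$, whereas the true barrier is $n=1$.

\begin{proof}[Proof of Theorem~\ref{th:decay}]
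\emph{Step 1: the mass falls.} Suppose that $h>0$ on an interval $[n_1,n_0]$. Let $R_1$ be the bound from (i) that is valid while $n\le n_0+1$. Choose $\delta<1/2$ so small that $h\ge\delta$ on $[n_1,n_0+\delta]$, and apply Lemma~\ref{lem}. Initially $\hat n\le n_0+\delta$, and by \eqref{In} we have $d\hat n/dt\le-\delta$ whenever $\hat n\in[n_1,n_0+\delta]$. Hence $n\le n_0+2\delta$, and the bound $n\le n_0+1$ is never reached. The solution is therefore global, stays in the ball of radius $R_1$, and satisfies $\hat n\le n_1$ after a finite time.

\emph{Step 2: a mass below one cannot persist.} At any time at which $\hat n\le n_1<1$, inequality \eqref{Ic} gives
\[
\hat n\le\hat s+\delta,\qquad \hat n^3\le\lambda(\hat s+\delta),\qquad \lambda=\frac{2n_1^2}{3-n_1^2}<1 .
\]
Inserting this in \eqref{Is} yields
\begin{equation}
\frac{d\hat s}{dt}\le-2(1-\lambda)\hat s+3\delta .
\label{sdecay}
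\end{equation}
If $\hat n\le n_1$ for all large $t$, then eventually $s\le C\delta$ and $n\le C\delta$, with $C$ independent of $\delta$. Since $P\le R_1M^{3/2}$ and $\mathcal S=S+O(\eps)$, also $\|w\|_{H^1}^2\le C\delta$. For small $\delta$ the solution enters the ball in (ii) and decays.

The function $h(n)/n$ is concave, and by \eqref{cond} it is positive at $1$ and at $n_0$. So $h>0$ on $[n_1,n_0]$ for some $n_1<1$, and both steps apply. Lowering $\sigma$ or $\nu$ only increases $h$. For $E_i=0$ we first wait as in (iii) and then use $n_0=2$, $R=R_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:single}]
Let $0<\kappa\le1/10$. We choose $\kappa$ small depending on $r$, then $\eta\le\kappa$, then $\delta\le\kappa/2$, and finally $\theta_0$. The constants $R_1$, $\Lambda$ and $C$ below do not depend on $\kappa$.

For $\nu=1-\sigma$, the concave function $h(n)/n$ vanishes at $1$ and is positive at $n_0$. Thus $h>0$ on $[1+\kappa,n_0]$ if $\nu\le1-\sigma+\eta$ and $\eta$ is small. Step 1 and \eqref{Is} show that the solution is global and that, from some time on,
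\[
\hat n\le1+\kappa,\qquad \hat s\le1+4\kappa .
\]

Suppose that $\hat s\le1-\kappa$ at one of these times. Since $\frac12(3n-n^3)=1-\frac12(1-n)^2(2+n)$, inequality \eqref{Ic} gives $(1-\hat n)^2(2+\hat n)\ge\kappa$. This is impossible for $1\le\hat n\le1+\kappa$, so $\hat n\le n_1:=1-\sqrt{\kappa/3}$. Then \eqref{sdecay} holds, and its right side is negative at $\hat s=1-\kappa$ if $\delta$ is small. The inequality $\hat s\le1-\kappa$ therefore persists, and with it $\hat n\le n_1$. By Step 2 the solution converges to the background.

Otherwise $1-\kappa<\hat s\le1+4\kappa$ for all large $t$. Suppose that $\hat n=1-d$ with $d>0$ at such a time. Then $\hat n\le1-d/2$ during a $t$-interval of length $d/(2\Lambda)$, on which \eqref{Is} gives $d\hat s/dt\le3\kappa-d$. As $\hat s$ can drop by at most $5\kappa$, we get $d(d-3\kappa)\le10\Lambda\kappa$. Hence
\[
|n-1|+|s-1|\le C\sqrt\kappa\quad\text{for all large }t .
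\]
By the compactness statement following Eq.~\eqref{GN}, $w$ is as close to $\Gamma$ as we wish when $\kappa$ is small.

In this second case, since $\hat n$ is bounded, there are arbitrarily late times with $d\hat n/dt\ge-\delta$. The first inequality in \eqref{In} then gives $\langle g,w\rangle\ge4(1-\sigma)-C\sqrt\kappa$ at some instant of the averaging window. At that instant
\[
\|g-(1-\sigma)w\|^2\le4(1-\sigma+\eta)^2-8(1-\sigma)^2+4(1-\sigma)^2n+C\sqrt\kappa\le C'\sqrt\kappa ,
\]
which proves the claim about $g$. The case $E_i=0$ again follows from (iii).
\end{proof}

\section{The Multi-Peak Regime}\label{sec:peaks}

We now turn to stationary states. Here the energy bound $n_0$ may be any fixed number, and we obtain a sharp threshold for each number of peaks.

\begin{theorem}\label{th:peaks}
(a) Fix $n_0,r>0$. For all large $\theta$ and every injection, each stationary solution with $w\ne0$ and $n\le n_0$ has the following form. The function $w$ lies within $H^1$ distance $r$ of a sum of $N\ge1$ elements of $\Gamma$ whose centers are at least $1/r$ apart, and
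\[
\sigma+\nu/\sqrt N\ge1-r .
\]

(b) Fix $N\ge1$, $\sigma$ and $\nu$ with $\sigma+\nu/\sqrt N>1$. For all large $\theta$ there is a smooth $G$ with this value of $\nu$ that supports a stationary state of $N$ well-separated solitons. This state is nonlinearly exponentially stable in $H^1$.
\end{theorem}

Part (b) is the counterpart, for localized injection, of the construction in \cite{BdR}, and it uses the same mechanism. Since that work assumes periodic injection, we give a direct proof.

\begin{proof}[Proof of (a)]
It suffices to show that every sequence of such solutions with $\eps\to0$ has a subsequence along which the conclusion holds. By (i), $w$ is bounded in $H^1$, and by Eq.~\eqref{weq},
\begin{equation}
w_{xx}-w+|w|^2w=O(\eps)\quad\text{in }L^2 .
\label{PS}
\end{equation}
We apply the splitting theorem for bounded Palais-Smale sequences \cite{Lions,BC}. Along a subsequence, $w$ is a sum of $N\ge0$ elements of $\Gamma$ with diverging mutual distances, plus a remainder that tends to zero in $H^1$. (If $\|w\|_\infty\to0$, pairing \eqref{PS} with $w$ gives $w\to0$ in $H^1$. Otherwise one recenters at a maximum, subtracts the weak limit and repeats. Each step removes mass $4$.) By (ii), $N\ge1$.

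Equation~\eqref{PS} gives $\langle g_1,|w|^2w\rangle=\langle g,w\rangle+O(\eps)$. With $\dot M=0$, Eqs.~\eqref{bg} and \eqref{Mlaw} then yield
\[
M\le f_0\int|w|^3+\|g\|\sqrt M+O(\eps).
\]
Hence $4N\le4\sigma N+4\nu\sqrt N+o(1)$, as claimed.
\end{proof}

For (b) we prescribe the stationary state and read off the injection. Any $U$ with $U-u_\infty\in H^2$ solves Eq.~\eqref{scaled} for
\begin{equation}
f=U-i\eps^{-1}\left(U''-U+|U|^2U\right),
\label{design}
\end{equation}
and then $f-f_0\in L^2$. Perturbations $\zeta$ of $U$ obey, to first order,
\begin{equation}
\zeta_\tau=-iL_U\zeta-\eps\zeta,\qquad L_U\zeta=-\zeta''+\zeta-2|U|^2\zeta-U^2\bar\zeta .
\label{lin}
\end{equation}
The operator $L_U$ is symmetric for $\langle\cdot,\cdot\rangle$. The neglected terms are $O(\|\zeta\|_{H^1}^2)$ in $H^1$. By Duhamel's formula, exponential decay of the flow \eqref{lin} in $H^1$ therefore implies nonlinear exponential stability.

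For $U=Q$, the operator acts as $L_+=-\partial_x^2+1-3Q^2$ on real parts and as $L_-=-\partial_x^2+1-Q^2$ on imaginary parts, with $\ker L_-=\mathbb RQ$. We use the following standard facts \cite{Weinstein}.
\begin{itemize}
\item On odd functions $L_Q\ge0$, and $0$ is a simple isolated eigenvalue with eigenfunction $Q'$.
\item On even functions, $0$ is an isolated eigenvalue of $-iL_Q$. Its generalized eigenspace is spanned by $iQ$ and $Q_1=Q+xQ'$, with $L_Q(iQ)=0$ and $\langle L_QQ_1,Q_1\rangle=-4$. On the kernel of the associated spectral projection $\Pi_0$, the form of $L_Q$ is coercive in $H^1$.
\item The group $e^{-i\tau L_Q}$ has norm at most $C(1+|\tau|)$ on $H^1$.
\end{itemize}

\begin{proof}[Proof of (b)]
\emph{One peak.} Let $y=2Q^3-3Q$, so that $L_+y=6Q^5-10Q^3$. From $Q'^2=Q^2-Q^4/2$ and \eqref{ints},
\[
\int Q^3y=\frac{16}{15},\qquad \int QQ'^2y=-\frac{16}{21}.
\]
Let $z\in H^2$ be an even real solution of $L_-z=\sigma Q-f_0Q^2$. It exists because the right side is orthogonal to $Q$. For $\mu$ in a compact subset of $(0,\infty)$ put
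\[
U=Q+u_\infty+\eps(\mu y+iz).
\]
Since $L_-(z-f_0)=\sigma Q-f_0$, Eq.~\eqref{design} gives
\begin{equation}
g=(1-\sigma)Q+i\mu\left(6Q^5-10Q^3\right)+O(\eps)\quad\text{in }L^2 .
\label{gopt}
\end{equation}
Thus $\nu^2=(1-\sigma)^2+\mu^2\|L_+y\|^2/4+O(\eps)$. By continuity in $\mu$, any prescribed $\nu>1-\sigma$ is reached for small $\eps$.

The difference $L_U-L_Q$ is bounded and $O(\eps)$, and it preserves parity. Expanding it gives
\begin{align*}
\langle L_UQ',Q'\rangle&=-6\eps\mu\int QQ'^2y+O(\eps^2)=\tfrac{32}7\eps\mu+O(\eps^2),\\
\langle L_UiQ,iQ\rangle&=-2\eps\mu\int Q^3y+O(\eps^2)=-\tfrac{32}{15}\eps\mu+O(\eps^2).
\end{align*}
By the first line, the zero eigenvalue on odd functions becomes positive, so $L_U$ is coercive there.

On even functions let $\Pi=\Pi_0+O(\eps)$ be the spectral projection of $-iL_U$ for a small fixed circle around $0$. The operator $-iL_U$ is skew for the form $\langle L_U\cdot,\cdot\rangle$, and the circle is symmetric. Hence the range and the kernel of $\Pi$ are orthogonal for this form. On the kernel the form remains coercive for small $\eps$. On the range, in the basis $\Pi iQ$, $\Pi Q_1$, its matrix is
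\[
\begin{pmatrix}-\frac{32}{15}\eps\mu+O(\eps^2)&O(\eps)\\ O(\eps)&-4+O(\eps)\end{pmatrix},
\]
because $L_UiQ=O(\eps)$. This matrix is negative definite. Extending $\Pi$ by zero to odd functions, we find that
\[
W(\zeta)=\langle L_U\zeta,\zeta\rangle-2\langle L_U\Pi\zeta,\Pi\zeta\rangle
\]
is coercive in $H^1$ and conserved by $e^{-i\tau L_U}$. Along \eqref{lin} we therefore have $\dot W=-2W$, which proves stability.

\emph{Several peaks.} Keep $\eps$ fixed. On the range of $\Pi$, choose a basis $\phi_1,\phi_2$ that is orthonormal for $-2\langle L_U\cdot,\cdot\rangle$. In this basis $-iL_U$ generates a rotation. With $e_\alpha=-2L_U\phi_\alpha\in H^2$ we thus have, for some real $\omega$,
\begin{equation}
W(\zeta)=\langle L_U\zeta,\zeta\rangle+\sum_{\alpha=1}^2\langle e_\alpha,\zeta\rangle^2,\qquad L_Uie_1=\omega e_2,\qquad L_Uie_2=-\omega e_1 .
\label{rot}
\end{equation}
For large $D$ set
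\[
U_D=u_\infty+\sum_{l=1}^N\left(U(x-lD)-u_\infty\right),\qquad
W_D(\zeta)=\langle L_{U_D}\zeta,\zeta\rangle+\sum_{l,\alpha}\langle e_\alpha(\cdot-lD),\zeta\rangle^2,
\]
and define the injection from $U_D$ by Eq.~\eqref{design}. As $D\to\infty$, its inhomogeneity differs from $\sum_lg(\cdot-lD)$ by $o(1)$ in $L^2$, so $\nu$ is multiplied by $\sqrt N+o(1)$.

Take a partition $\sum_l\varphi_l^2=1$ with $\varphi_l=1$ within $D/3$ of $lD$ and $|\varphi_l'|\le C/D$. Then
\[
W_D(\zeta)=\sum_lW\big((\varphi_l\zeta)(\cdot+lD)\big)+o(1)\|\zeta\|^2,
\]
so $W_D$ is coercive uniformly for large $D$. The last two relations in \eqref{rot} hold for $L_{U_D}$ and the translated $e_\alpha$, up to $o(1)$ in $L^2$. Hence $\dot W_D=-2W_D+o(1)\|\zeta\|^2\le-W_D$ along the linearized flow, and $U_D$ is stable. All estimates are locally uniform in $\mu$, so $\mu$ can again be adjusted to give the prescribed $\nu>\sqrt N(1-\sigma)$.
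\end{proof}

\section{Averaging in the Mass Coordinate}\label{sec:mass}

It remains to prove Lemma~\ref{lem}. The balance laws \eqref{Mlaw} and \eqref{Slaw} involve $\int|w|^3$ and $\int|w|^4$, which are not bounded by the mass at a given instant. Their time averages are, and the soliton is the extremal case.

\begin{proposition}\label{prop}
Let $2<q\le8$ and $R,\delta>0$. There is $T_0$ such that every solution of Eq.~\eqref{NLS} with $\|v(0)\|_{H^1}\le R$ and mass $M=4n$ satisfies
\begin{equation}
\frac1T\int_0^T\!\!\int|v|^q\,dx\,d\tau\le n^{q-1}\int Q^q\,dx+\delta\qquad(T\ge T_0).
\label{avg}
\end{equation}
The soliton $v=nQ(nx)e^{i(n^2-1)\tau}$ gives equality with $\delta=0$.
\end{proposition}

We use a virial functional whose weight is a function of the mass to the left of $x$. A linear function gives the one-dimensional interaction Morawetz functional \cite{PV,CGT}. Time-averaged virial estimates appear in scattering theory \cite{DM}, and multipliers built from the mass distribution were recently used to prove blowup \cite{Yang}. We have not found the weight below, or the sharp bound \eqref{avg}, in the literature.

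\begin{proof}
By continuous dependence in $H^1$ we may assume that $v$ is a nonzero Schwartz solution. Put
\[
\rho=|v|^2,\qquad j=\operatorname{Im}(\bar vv_x),\qquad m(x,\tau)=\int_{-\infty}^x\rho .
\]
Equation~\eqref{NLS} gives $m_\tau=-2j$ and $j_\tau=-\partial_x\left(2|v_x|^2-\frac12\rho_{xx}-\frac12\rho^2\right)$. For any smooth function $F$ on $[0,M]$,
\begin{equation}
\int F(m)\rho\,dx=\int_0^MF\,dm,\qquad \int F(m)\rho^2\rho_x\,dx=-\frac13\int F'(m)\rho^4\,dx .
\label{rules}
\end{equation}
In this proof primes denote derivatives with respect to $m$.

Let $V=\int\psi(m)j\,dx$, where $\psi'=\chi\ge0$ and $\psi(0)=0$. Using $\rho|v_x|^2=j^2+\rho_x^2/4$ and \eqref{rules}, we find that the terms $j^2$ cancel:
\begin{align}
V_\tau&=\int\chi(m)\left[-2j^2+\rho\left(2|v_x|^2-\tfrac12\rho_{xx}-\tfrac12\rho^2\right)\right]dx\nonumber\\
&=\int\left[\chi\rho_x^2-\tfrac16\chi''\rho^4-\tfrac12\chi\rho^3\right]dx .
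\label{virial}
\end{align}

The soliton of mass $M$ has the parabolic profile $\rho=p_0(m)=\frac12m(M-m)$. Take $a>0$ and $p=p_0+a$, so that $p>0$ and $p''=-1$. Completing a square, and using the inequality of arithmetic and geometric means,
\[
\rho_x^2\ge2\frac{p'}p\rho^2\rho_x-\frac{p'^2}{p^2}\rho^4,\qquad
\rho^3\le\frac{2\rho^4}{3p}+\frac{p^2\rho}3 .
\]
Inserting both in \eqref{virial} and applying \eqref{rules} gives
\[
V_\tau\ge\int\left[-\frac23\left(\frac{\chi p'}p\right)'-\frac{\chi p'^2}{p^2}-\frac{\chi''}6-\frac\chi{3p}\right]\rho^4\,dx-\frac16\int_0^M\chi p^2\,dm .
\]
Now write $\chi=\beta/p^2$. Then
\[
\left(\frac{\chi p'}p\right)'=\frac{\beta'p'-\beta}{p^3}-\frac{3\beta p'^2}{p^4},\qquad
\chi''=\frac{\beta''}{p^2}+\frac{2\beta-4\beta'p'}{p^3}+\frac{6\beta p'^2}{p^4},
\]
and the square bracket collapses to $-\beta''/(6p^2)$.

Let $q=2+2k$ with $0<k\le3$. Choose $\beta$ by $-\beta''=p^{k-1}$ and $\beta(0)=\beta(M)=0$. Then $\beta\ge0$, and two integrations by parts give $\int\beta\,dm=\int p^{k-1}p_0\,dm\le\int p^k\,dm$. Hence
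\[
6V_\tau\ge\int p^{k-3}\rho^4\,dx-\int_0^Mp^k\,dm .
\]
By concavity, $(\rho/p)^k\le\frac k3(\rho/p)^3+1-\frac k3$. Multiplying by $p^k\rho$ and integrating over $x$, we obtain
\begin{equation}
\int|v|^q\,dx\le\int_0^Mp^k\,dm+2kV_\tau .
\label{key}
\end{equation}

As $a\to0$, the first term on the right tends to $\int_0^Mp_0^k\,dm=n^{q-1}\int Q^q\,dx$, uniformly for $M\le R^2$. Fix $a$ so that the difference is at most $\delta/2$. The conservation laws bound $\|v\|_{H^1}$, so $|V|\le\sup|\psi|\,\|v\|\,\|v_x\|\le C(R,a)$ for all $\tau$. Averaging \eqref{key} over $[0,T]$ proves \eqref{avg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem}]
Let $v$ solve Eq.~\eqref{NLS} with the same value as $w$ at the start of the window. It is bounded in $H^1$ by a constant depending on $R_1$. On bounded sets, the right sides of Eqs.~\eqref{NLS} and \eqref{weq} differ by $O(\eps)$ in $H^1$. By Duhamel's formula and Gronwall's inequality, $w$ exists on the window for small $\eps$, and there
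\[
\|w-v\|_{H^1}\le C(R_1,T)\,\eps .
\]
So $n$ and $s$ vary by $O(\eps)$ over the window. This gives the bound on $|\hat n-n|+|\hat s-s|$, and \eqref{Ic} follows from \eqref{GN}. Equation~\eqref{Mlaw} gives the bound $\Lambda$.

Averaging Eqs.~\eqref{Mlaw} and \eqref{Slaw}, and using \eqref{bg},
\begin{align*}
\frac{d\hat n}{dt}&\le-2\hat n+\frac{f_0}2\Big[\int|v|^3\Big]+\frac12\big[\langle g_1,|v|^2v\rangle\big]+O(\eps),\\
\frac{d\hat s}{dt}&=-2\hat s+\frac38\Big[\int|v|^4\Big]+O(\eps).
\end{align*}
Apply Proposition~\ref{prop} with $q=3$ and $q=4$. By \eqref{ints}, the terms containing $\int|v|^3$ and $\int|v|^4$ are at most $2\sigma\hat n^2$ and $2\hat n^3$, up to $O(\eps)$ and an error that vanishes as $T\to\infty$. Since $|v|^2v=(1-\partial_x^2)v-iv_\tau$, we also have
\[
\big[\langle g_1,|v|^2v\rangle\big]=[\langle g,v\rangle]+O(1/T)=[\langle g,w\rangle]+O(1/T)+O(\eps).
\]
Choosing first $T$ large and then $\eps_0$ small yields \eqref{Is} and the first inequality in \eqref{In}. The second follows from $[\langle g,w\rangle]\le4\nu[\sqrt n]\le4\nu\sqrt{\hat n}$.
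\end{proof}

\section{Exploration of parameter space}\label{sec:param}

We now return to the variables of Eq.~\eqref{LLE}. By Theorem~\ref{th:peaks}, at fixed $\nu<\sqrt N$, the lowest CW injection at which some inhomogeneity of the given energy supports a stable $N$-peak LS is
\begin{equation}
E_i^{(N)}=\frac{\sqrt{8\theta}}\pi\left(1-\frac\nu{\sqrt N}+o(1)\right),\qquad\theta\to\infty .
\label{lines}
\end{equation}
The relative gain is the square root of the inhomogeneity's energy in soliton units. For example, one percent of the soliton energy can lower the threshold amplitude of a single LS by ten percent, and no shape does better. A fixed $G$ has $\nu\to0$ as $\theta\to\infty$. This agrees with the observation in \cite{Tabbert} that the relative widening is largest at small detuning.

Since $E_i^{(1)}<E_i^{(2)}$, there is a single-peak window,
\begin{equation}
1-\nu<\sigma<1-\nu/\sqrt2 .
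\label{window}
\end{equation}
Inside it, the profile \eqref{gopt} supports a stable single LS, while no profile supports a stationary multi-peak state of bounded $n$. Both ends are sharp. As $\sigma$ approaches the left end, $\mu\to0$ and the profile becomes $G=(1-\sigma)\sqrt{2\theta}\sech(\sqrt\theta\,\xi)$. For $\sigma<1/3$, Theorem~\ref{th:single} shows that this optimal shape is unique up to phase and position. In particular, Gaussians are strictly suboptimal there.

For purely pulsed injection the threshold is attained exactly. If $E_i=0$, then
\begin{equation}
E(\xi)=G(\xi)=\sqrt{2\theta}\sech(\sqrt\theta\,\xi)
\label{exact}
\end{equation}
solves Eq.~\eqref{LLE} and has $\nu=1$. Exact elliptic solutions proportional to the injection are known (see the introduction of \cite{BdR}), and \eqref{exact} is a solitary-wave case. It is exponentially stable for every $\theta>0$, because the flow \eqref{lin} with $U=Q$ has norm at most $C(1+\tau)e^{-\eps\tau}$. For large $\theta$ it coexists with the background.

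Let $\mathcal P_c(\theta)$ be the infimum of $\int|G|^2d\xi$ over all pulses for which Eq.~\eqref{LLE} with $E_i=0$ has no stationary state that attracts every $H^1$ solution. Theorem~\ref{th:decay} and the solution \eqref{exact} give, for large $\theta$,
\begin{equation}
(4-o(1))\sqrt\theta\le\mathcal P_c(\theta)\le4\sqrt\theta .
\end{equation}
Below this energy, no pulse shape and no initial condition produces a persistent state other than the weak background.

\section{Summary}

We have determined the largest shift of the lower stability boundary of LSs that an inhomogeneous injection of given energy can produce at large detuning. The thresholds \eqref{lines} bound all shapes and are attained by stable states, and they fix the single-peak window \eqref{window}. Below the first threshold the field relaxes to the background. Just above it, for $\sigma<1/3$, whatever survives stays close to one soliton. For pulsed injection both dynamical statements cover all initial data.

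The thresholds are asymptotic in $\theta$ and are proved on the line. We have not computed $\theta_0$, and we do not cover the snaking regime $\theta\lesssim2$ of \cite{Tabbert}. In contrast to the window found there, the background remains stable in \eqref{window}. For $E_i>0$ the dynamical statements require the stated bound on the initial energy. Removing it would show, as a special case, that $\sqrt{8\theta}/\pi$ is the global stability threshold under CW injection, which we leave open.

\end{document}
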